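\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,slashed}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{df}[thm]{Definition}
\DeclareMathOperator{\tr}{tr}
\def\a{\alpha}\def\b{\beta}\def\ga{\gamma}\def\de{\delta}\def\la{\lambda}
\def\ep{\varepsilon}\def\vp{\varphi}\def\Om{\Omega}\def\Th{\Theta}
\def\pa{\partial}\def\les{\lesssim}\def\ov{\overline}
\def\ef{\mathfrak{e}}\def\mf{\mathfrak{m}}
\def\g{\mathbf{g}}\def\D{\mathbf{D}}\def\LL{\mathbf{L}}
\def\Hb{\underline{H}}\def\chib{\underline{\chi}}\def\hch{\widehat{\chi}}
\def\nabo{\mathring{\nabla}}\def\Deo{\mathring{\Delta}}\def\nabs{\slashed{\nabla}}
\def\Sp{\mathbb{S}^2}
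\def\PP{\mathcal{P}}\def\EE{\mathcal{E}}\def\VV{\mathcal{V}}\def\FF{\mathcal{F}}
\def\OO{\mathcal{O}}\def\RR{\mathcal{R}}\def\II{\mathcal{I}}\def\BB{\mathcal{B}}
\def\cA{\mathcal{A}}\def\NN{\mathcal{N}}
\allowdisplaybreaks
\title{Trapped surfaces for the Einstein--Maxwell--charged scalar field system with arbitrary coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Shen and Wan proved a scale-critical trapped surface formation theorem for the Einstein--Maxwell--charged scalar field system without symmetry. They assume that the coupling constant $\ef$ is small and that the pulse carries energy in every direction. We remove both assumptions. For every $\ef\in\mathbb{R}$, a short pulse of sufficiently large size $a$ can be evolved from arbitrarily near past null infinity down to any prescribed multiple of the radius $a$. Every nonzero profile then produces a trapped surface, whatever its charge-to-mass ratio. At leading order the matter obeys a nonlinear $1+1$--dimensional system, by which the pulse loses energy as it falls. We show that trapping nevertheless occurs at a radius $\gtrsim e^{-C|\ef|}a$. For real scalar profiles we improve this to $|\ef|^{-1-o(1)}a$ as $|\ef|\to\infty$, and we prove that the exponent $1$ is optimal.

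\medskip
\noindent\textbf{Keywords:} double null foliation, charged scalar field, short pulse, strong coupling, conformal rescaling, trapped surface.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Christodoulou's short pulse method \cite{Chr} produces trapped surfaces from regular data without symmetry. Shen--Wan \cite{SW} extended its scale-critical version to the Einstein--Maxwell--charged scalar field (EMCSF) system with a small coupling constant. In that regime the charge is small compared with the mass, and electromagnetic forces are a perturbation. In this paper we treat every coupling constant and determine the leading effect of these forces on the collapse.

\subsection{Einstein--Maxwell--charged scalar field system}
The unknowns are a Lorentzian metric $\g$ in dimension $1+3$, with Levi-Civita connection $\D$, a $1$--form $A$ and a complex function $\psi$. With $F=dA$ and $D=\D+i\ef A$, the equations are\footnote{The current is printed in \cite{SW} with an additional factor $2$. With the energy-momentum tensor of \cite{SW}, which we keep, the contracted Bianchi identity requires the factor used here. One may instead keep the factor $2$ and double the scalar energy-momentum tensor. This amounts to replacing $\psi$ by $\sqrt2\psi$.}
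\begin{align}
\begin{split}\label{EMCSF}
\mathbf{Ric}_{\a\b}&=2\Re\big(D_\a\psi\ov{D_\b\psi}\big)+2\Big(F_{\a\ga}{F_\b}^\ga-\frac14\g_{\a\b}F_{\ga\de}F^{\ga\de}\Big),\\
\D^\a F_{\a\b}&=-\ef\,\Im\big(\psi\ov{D_\b\psi}\big),\qquad\qquad \g^{\a\b}D_\a D_\b\psi=0.
\end{split}
\end{align}
We use a double null foliation by outgoing cones $H_u$ and incoming cones $\Hb_v$, which meet in spheres $S_{u,v}$. Our $v$ is the $\underline u$ of \cite{SW}. The solution is Minkowskian for $v\leq0$, and the pulse is prescribed on $H_{u_\infty}\cap\{0\leq v\leq1\}$.

\subsection{Trapped surface formation}
A closed spacelike surface is \emph{trapped} if both of its future null expansions are negative. By Penrose's theorem \cite{Pen}, a solution of \eqref{EMCSF} with a noncompact Cauchy hypersurface and a trapped surface is future geodesically incomplete.

\subsubsection{Einstein vacuum equations}
The theorem of \cite{Chr} was revisited by Klainerman--Rodnianski \cite{KR} and Reiterer--Trubowitz \cite{RT}. Scale-critical versions are due to An--Luk \cite{AnLuk} and An \cite{An}. Klainerman--Luk--Rodnianski \cite{KLR} showed that energy in an open set of directions suffices, and An--Han \cite{AnHan} did so in the scale-critical setting. For recent approaches, see Chen--Klainerman \cite{CK} and Carruth \cite{Car}.

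\subsubsection{Einstein equations coupled with matter fields}
The method has been applied to Maxwell fields \cite{Yu,AnAth}, Yang--Mills fields \cite{AMY} and scalar fields \cite{ZHV,XYu}. Shiromizu--Izumi--Yoshida \cite{SIY} give a criterion for general matter. It assumes the existence of the solution, together with bounds under which the incoming flux is nearly conserved.

\subsubsection{Einstein--Maxwell--charged scalar field}
In spherical symmetry, An--Lim \cite{AnLim} obtained a trapping criterion and Kehle--Unger \cite{KU} constructed collapse to extremal black holes. For charged null dust, Ori \cite{Ori} explained how electric repulsion makes infalling matter bounce.

The closest earlier result, and the only one without symmetry known to us, is that of Shen--Wan \cite{SW}. For pulses of large size $a$ and $0<\ef<e_0\ll1$, they prove existence up to $u=-a/4$. They show that $S_{-a/4,1}$ is trapped if
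\begin{equation}\label{SWlower}
\int_0^1|u_\infty|^2\big(|\hch|^2+|F(e_4,e_A)|^2+|D_4\psi|^2\big)\,dv\geq a\quad\text{on every generator of }H_{u_\infty}.
\end{equation}
Under the further condition $|\int_{H_{u_\infty}}\Im(\psi\ov{D_4\psi})|\geq a$, they find that the charge-to-mass ratio is of size $\ef$. Smallness of $\ef$ enters both in closing their bootstrap and in propagating \eqref{SWlower}.

\subsection{First versions of the main theorems}
We identify tensors on $S_{u,v}$ with tensors on the unit sphere $\Sp$ by an orthonormal frame transported along $e_4$; see Section \ref{secfoliation}. We write $\nabo$, $\Deo$ and $\langle\cdot\rangle$ for the connection, the Laplacian and the mean value on $\Sp$.

\begin{df}\label{dfprofile}
A \emph{profile of size $M$} consists of a symmetric traceless tensor $X_0$, a complex function $\vp_0$ and a $1$--form $B_0$ on $\Sp$, all smooth in $(v,\theta)\in(-\infty,1]\times\Sp$ and vanishing for $v\leq0$, such that
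\begin{equation}\label{size}
\sum_{j\leq7,\,k\leq1}\sup\big|\nabo^j\pa_v^k(X_0,w_0)\big|\leq M,\qquad w_0:=(\pa_v\vp_0,\pa_vB_0).
\end{equation}
The corresponding \emph{pulse of size $a$} is given on $H_{u_\infty}$ by
\begin{equation}\label{data}
\hch=\frac{a^{1/2}}{|u_\infty|}X_0,\qquad \psi=\frac{a^{1/2}}{|u_\infty|}\vp_0,\qquad F(e_4,e_A)=\frac{a^{1/2}}{|u_\infty|}(\pa_vB_0)_A.
\end{equation}
\end{df}
The upper bound assumed in \cite{SW} implies \eqref{size}; see Remark \ref{rknorms}. For each fixed $\theta\in\Sp$, we consider the \emph{limit system}
\begin{align}
\begin{split}\label{limit}
\pa_\tau\pa_v\vp&=i\cA\,\pa_v\vp+iq\vp-|B|^2\vp,\qquad\quad \pa_\tau\pa_vB=-|\vp|^2B,\\
\pa_vq&=\Im(\vp\,\ov{\pa_v\vp}),\qquad\qquad\qquad\qquad\quad\ \ \pa_v\cA=2q,
\end{split}
\end{align}
where all unknowns vanish at $v=0$ and $(\vp,B)=(\vp_0,B_0)$ at $\tau=0$. It has a global solution, by Lemma \ref{lemglobal}. We set
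\begin{equation}\label{dfs}
s:=\frac a{|u|},\qquad s_0:=\frac a{|u_\infty|},\qquad \tau:=\ef^2(s-s_0),\qquad w:=(\pa_v\vp,\pa_vB),
\end{equation}
and define the \emph{mass aspect}
\begin{equation}\label{dfm}
\mf(s,v,\theta):=\int_0^v\Big(\frac14|X_0(v',\theta)|^2+\frac12|w(\tau,v',\theta)|^2\Big)dv',\qquad \mf_0(\theta):=\mf(s_0,1,\theta).
\end{equation}
Finally, let $V_T:=\{u_\infty\leq u\leq-a/T,\ 0\leq v\leq1\}$.

\begin{thm}[Semi-global existence]\label{thmA}
Let $\ef\in\mathbb R$ and $M,T\geq1$. There is $a_0(\ef,M,T)$ such that, for $a\geq a_0$, $u_\infty\leq-a$ and every profile of size $M$, the system \eqref{EMCSF} with data \eqref{data} has a unique smooth solution in $V_T$. The null expansions, Hawking mass and charge of $S_{u,v}$ satisfy
\begin{align}
\Om^{-1}\tr\chi&=\frac2{|u|}\big(1-2s\,\mf+O(sa^{-1/2})\big),&\Om\tr\chib&=-\frac2{|u|}\big(1+O(sa^{-1/2})\big),\label{expansions}\\
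m&=a\langle\mf\rangle+O(a^{1/2}),&Q&=\ef a\langle q\rangle+O(a^{1/2}),\label{masscharge}
\end{align}
with constants depending only on $\ef,M,T$.
\end{thm}
Thus $S_{u,v}$ is trapped or not according to whether $2s\min_\theta\mf$ lies above or below $1$, up to an error $O(a^{-1/2})$. In particular, $H_{u_\infty}$ contains no trapped surface if $|u_\infty|\geq2M^2a$.

\begin{thm}[Trapping for every coupling]\label{thmB}
Let $\ef\in\mathbb R$, $M\geq1$ and $\kappa,\nu\in(0,1]$. Consider a profile of size $M$ with $\mf_0\geq\kappa$ on a set $\mathcal D\subset\Sp$ of area at least $4\pi\nu$. In each of the following cases, $\Hb_1\cap V_T$ contains a trapped sphere for all $a\geq a_1(\ef,M,\kappa,\nu,T)$ and $u_\infty\leq-a$.
\begin{enumerate}
\item There is no further assumption, and $T=300\,\kappa^{-1}\nu^{-3}\exp\big(300\,\nu^{-3/2}|\ef|\big)$.
\item The function $\vp_0(\cdot,\theta)$ is real for $\theta\in\mathcal D$, and $T=C(1+|\ef|)^{1+\de}$. Here $\de>0$ is arbitrary and $C=C(M,\kappa,\nu,\de)$.
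\item We have $\mathcal D=\Sp$, and $T\geq1$ satisfies $2\kappa T(1-\ef^2/3)>1$. In this case $S_{-a/T,1}$ itself is trapped.
\end{enumerate}
\end{thm}

\begin{rk}
The first case covers every nonzero profile. It is uniform over profiles of size $M$ with $\langle\mf_0\rangle\geq2\kappa$, since one may then take $\nu=\kappa/M^2$. So a lower bound on the total mass suffices. There is no restriction on the charge. If $X_0=B_0=0$ and $\vp_0$ is close to $e^{-i\pi v}-1$ in $H^1(0,1)$, then $Q/m$ is close to $2\ef/\pi$ on $S_{u_\infty,1}$, by \eqref{masscharge}. Hence arbitrarily superextremal pulses form trapped surfaces.
\end{rk}

Condition \eqref{SWlower} gives $\mf_0\geq\frac14$. By the third case, the sphere $S_{-a/4,1}$ of \cite{SW} is therefore trapped whenever $\ef^2<\frac32$. For large coupling this is false, and the trapping radius has to depend on $\ef$.

\begin{thm}[Optimality]\label{thmC}
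For every $\de\in(0,1)$ there are $M$ and $e_1$ with the following property. Let $|\ef|\geq e_1$ and $T=|\ef|^{1-\de}$. There are two profiles of size $M$ such that, for all large $a$ and $u_\infty\leq-Ma$:
\begin{enumerate}
\item the first has real $\vp_0$ and $\mf_0\geq1$ on a hemisphere, and $V_T$ contains no trapped surface;
\item the second satisfies both lower bounds of \cite{SW}, and no sphere $S_{u,v}\subset V_T$ is trapped.
\end{enumerate}
\end{thm}

\begin{rk}
The exponent $1$ in the second case of Theorem \ref{thmB} is thus optimal. For general complex profiles we do not determine the optimal $T$: our bounds place it between $|\ef|^{1-o(1)}$ and $e^{C|\ef|}$. We also do not claim that the thresholds $a_0$ and $a_1$ are uniform in $\ef$.
\end{rk}

\subsection{Main difficulty and new ingredients}
\subsubsection{Conformal rescaling}
When $\ef$ is not small, the terms containing it change the solution at leading order. We isolate them by passing to the metric $g=a|u|^{-2}\g$. The equations become a symmetric hyperbolic system on a bounded domain, whose coefficients are polynomials in $\ep=a^{-1/2}$, $s$ and the unknowns. The system is regular at past null infinity $s=0$, and its nonlinear part at $\ep=0$ reduces to \eqref{limit}. Comparison with \eqref{limit} gives pointwise bounds, after which the energy estimates are linear.

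The rescaled Weyl tensor comes from Friedrich's conformal field equations \cite{Fri}; see \cite{Hub} for scalar fields. In vacuum, Reiterer--Trubowitz \cite{RT} already treated short pulses by a symmetric hyperbolic system with a small parameter. We take the gauge $A_4=0$ from \cite{SW}, and the form of the energy estimate from \cite{CCW}.

\subsubsection{The front of the pulse}
The energy $\EE(\tau)=\int_0^1|w|^2dv$ decreases, and it can tend to zero. Trapping by the matter requires $\tau\EE(\tau)\gtrsim\ef^2$. The direct estimate $\EE'\geq-\EE^2/3$ yields this only for bounded $\ef$. However, the leading part of the pulse feels only its own field. We show that while $\tau\EE<\la^2$, an edge of width $\la^{-1}$ moves towards $v=0$ at speed $\gtrsim\la^{-1}$ in the time $\log\tau$. This can last only for a total logarithmic time $O(\la)$; see Proposition \ref{propfront}. At some time, therefore, $\tau\EE$ is large in a definite proportion of the directions. We then deform the sphere along $\Hb_1$, following the idea of \cite{KLR}.

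\subsubsection{Real profiles}
For real $\vp_0$, a negative power of a weighted energy is concave in $\tau$, as in Levine's method \cite{Lev}. This gives $\EE(\tau)\gtrsim\tau^{-1/3-o(1)}$. Self-similar solutions of the defocusing cubic wave equation, which is contained in \eqref{limit}, show that $1/3$ is sharp. For pointwise decay results on that equation, see \cite{LT,WY}.

\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{secsetup} derives the rescaled system.
\item Section \ref{secmain} states the existence theorem and deduces it from three intermediate results.
\item Section \ref{seclimit} studies the limit system. It is independent of Sections \ref{secsetup} and \ref{secmain}.
\item Section \ref{secest} proves the intermediate results.
\item Section \ref{secconclusion} proves Theorems \ref{thmA}, \ref{thmB} and \ref{thmC}.
\item Section \ref{secscaling} treats pulses of arbitrary width.
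\end{itemize}

\section{Geometric setup}\label{secsetup}
\subsection{Double null foliation}\label{secfoliation}
We write
\[
\g=-4\Om^2du\,dv+\slashed g_{AB}(d\theta^A-\underline b^Adu)(d\theta^B-\underline b^Bdu),\qquad e_3=\Om^{-1}(\pa_u+\underline b),\quad e_4=\Om^{-1}\pa_v.
\]
The second fundamental forms of $S_{u,v}$ along $e_4$ and $e_3$ are $\chi$ and $\chib$, and $\hch$ is the traceless part of $\chi$. With $r$ the area radius, the Hawking mass and the charge are
\[
m=\frac r2\Big(1+\frac1{16\pi}\int_{S_{u,v}}\tr\chi\tr\chib\Big),\qquad Q=\frac1{8\pi}\int_{S_{u,v}}F(e_3,e_4).
\]
For $v\leq0$ we have Minkowski space, with $r=v-u$, $\Om=1$, $\underline b=0$ and $A=\psi=0$. The gauge is fixed by $\Om=1$ on $H_{u_\infty}$ and $A(e_4)=0$ everywhere.

Let $\mathring e_1,\mathring e_2$ be a local oriented orthonormal frame on $\Sp$. Define $e_A$ by $e_A=|u|^{-1}\mathring e_A$ on $\Hb_0$ and $\nabs_4e_A=0$, where $\nabs$ is the projection of $\D$ to the spheres. This construction commutes with rotations by an angle depending on $\theta$ alone. Components with indices $A,B,\ldots\in\{1,2\}$ therefore define global tensors on $\Sp$, depending on $(u,v)$. We always regard them in this way. Greek indices run from $1$ to $4$.

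\subsection{Conformal rescaling}
Set
\[
\ep:=a^{-1/2},\qquad\Th:=\ep s=\frac{a^{1/2}}{|u|},\qquad g:=\Th^2\g,\qquad n:=ds=\Th^2du.
\]
Let $\nabla$ be the Levi-Civita connection of $g$. From now on $D=\nabla+i\ef A$, indices are moved with $g$, and components refer to the frame
\[
E_3:=\Th^{-2}\Om e_3=\pa_s+\ep b,\qquad E_4:=\Om^{-1}e_4=\Om^{-2}\pa_v,\qquad E_A:=\Th^{-1}e_A=\ep{P_A}^B\mathring e_B.
\]
These formulas define $b$ and $P$. We write $P=I+\ep p$ and $\Om^2=1+\ep\varpi$. We have $g_{34}=-2$ and $g_{AB}=\de_{AB}$. The field $E_4=-2\nabla s$ is null and geodesic, and the only nonzero component of $n$ is $n_3=1$.

Let $\pa$ be the metric connection for which $E_3,E_4$ are parallel and which acts on $E_A$ as the pullback of $\nabo$ acts on $\mathring e_A$. On components,
\[
\pa_3=\pa_s+\ep b^B\nabo_B,\qquad\pa_4=\Om^{-2}\pa_v,\qquad\pa_A=\ep{P_A}^B\nabo_B.
\]
We define tensors $G$ and $h$ by
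\[
\ep G_{\a\b\ga}:=g(\nabla_\a E_\b-\pa_\a E_\b,E_\ga),\qquad \Th h_{\a\b}:=g(\nabla_\a E_4,E_\b)=-2\nabla_\a n_\b.
\]
Then $G$ is antisymmetric in its last two indices, $h$ is symmetric, and
\begin{equation}\label{gauge}
G_{\a4\b}=sh_{\a\b},\qquad h_{4\b}=0,\qquad G_{4BC}=0,\qquad G_{33B}=0,\qquad A_4=0.
\end{equation}
The fourth identity holds because $E_3$ generates the null hypersurfaces $\Hb_v$.

Let $R_{\a\b\ga\de}=g(R(E_\a,E_\b)E_\de,E_\ga)$ be the curvature of $g$. Denote its Weyl part by $\Th W$ and its Schouten tensor by $L=\frac12(\mathrm{Ric}-\frac16(\tr\mathrm{Ric})g)$, so that
\begin{equation}\label{Riem}
R_{\a\b\ga\de}=\Th W_{\a\b\ga\de}+g_{\a\ga}L_{\b\de}+g_{\b\de}L_{\a\ga}-g_{\a\de}L_{\b\ga}-g_{\b\ga}L_{\a\de}.
\end{equation}
The matter unknowns are $A$, $F$ and
\[
\phi:=\Th^{-1}\psi,\qquad\Phi_\a:=D_\a\phi,\qquad Y_{\ga\a}:=D_\ga\Phi_\a-L_{\ga\a}\phi,\qquad Z_{\ga\a\b}:=\nabla_\ga F_{\a\b}.
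\]
The symbol $\PP$ denotes any polynomial, with universal coefficients, in $\ep,s,\ef$ and the real and imaginary parts of the components of $\varpi,p,b,h,G,W,\phi,A,\Phi,F,Y,Z$. It contains no derivatives of these quantities and no negative powers of $s$ or $\ep$. A star denotes a linear combination of contractions.

\subsection{Schouten tensor and Bianchi equations}
\begin{lem}\label{lemBianchi}
Let $\LL$ be the Schouten tensor of $\g$. Then
\begin{gather}
L=\LL+\frac\ep2h,\qquad\LL=\ep^2\PP,\qquad\nabla\LL=\ep^2\PP,\qquad R=\ep\PP,\label{L}\\
L_{4\b}=\ep\Th\PP,\qquad L_{44}=\Th^2\big(|\Phi_4|^2+|F_{4B}|^2\big),\label{L4}\\
\nabla^\a W_{\a\b\ga\de}=\ep\PP,\qquad\nabla_{[\la}W_{\a\b]\ga\de}=\ep\PP,\qquad\nabla_\ga L_{\de\b}-\nabla_\de L_{\ga\b}=\ep\PP.\label{Bianchi}
\end{gather}
\end{lem}
\begin{proof}
Since $d\Th$ is null, the transformation law of the Schouten tensor is $\LL=L+\Th^{-1}\nabla^2\Th$. This is the first identity. Insert $D\psi=\ep(s\Phi+\phi n)$ in \eqref{EMCSF}. With $\varrho=|\phi|^2$, $\varrho_\a=\nabla_\a\varrho=2\Re(\bar\phi\Phi_\a)$ and $\varsigma=n^\a\varrho_\a$, we find
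\begin{equation}\label{S}
S:=\ep^{-2}\LL=s^2S''+sS'+\varrho\,n\otimes n,
\end{equation}
where
\begin{align*}
S'_{\a\b}&=\tfrac12(n_\a\varrho_\b+n_\b\varrho_\a)-\tfrac16\varsigma g_{\a\b},\\
S''_{\a\b}&=\Re(\Phi_\a\ov{\Phi_\b})-\tfrac16g_{\a\b}\Phi^\ga\ov{\Phi_\ga}+F_{\a\ga}{F_\b}^\ga-\tfrac14g_{\a\b}F_{\ga\de}F^{\ga\de}.
\end{align*}
Together with $n_4=0$, $h_{4\b}=0$, $\nabla n=-\frac12\ep sh$, $D\Phi=Y+L\phi$ and \eqref{Riem}, this proves \eqref{L} and \eqref{L4}.

Write $[X_{\ga\de}]=X_{\ga\de}-X_{\de\ga}$. The Bianchi identity of $\g$ and the conformal covariance of the divergence of a Weyl field give
\[
\nabla^\a W_{\a\b\ga\de}=\Th^{-1}[\D_\ga\LL_{\de\b}]=\ep s^{-1}[\D_\ga S_{\de\b}].
\]
Expressing $\D$ in terms of $\nabla$, we have
\[
[\D_\ga S_{\de\b}]=\big[\nabla_\ga S_{\de\b}+s^{-1}n_\ga S_{\de\b}-s^{-1}g_{\ga\b}S_{\de\a}n^\a\big].
\]
The term $\varrho\,n\otimes n$ does not contribute to the last two terms, because $[n_\ga n_\de]=0$ and $n$ is null. Also $\nabla n=s\PP$. Hence, up to $s\PP$, the right side equals
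\[
\big[2n_\ga S'_{\de\b}+\varrho_\ga n_\de n_\b-g_{\ga\b}S'_{\de\a}n^\a\big].
\]
This vanishes, since $[2n_\ga S'_{\de\b}]=[n_\ga\varrho_\de]n_\b-\frac13\varsigma[n_\ga g_{\de\b}]$ and $S'_{\de\a}n^\a=\frac13\varsigma n_\de$. This proves the first equation in \eqref{Bianchi}. The second is its Hodge dual, as the left and right duals of $W$ coincide. The third follows from the Bianchi identity $[\nabla_\ga L_{\de\b}]=\nabla^\a(\ep sW_{\a\b\ga\de})$ of $g$.
\end{proof}

\subsection{Null structure equations}
\begin{lem}
We have
\begin{gather}
\pa_4h_{\a\b}=-W_{\a4\b4}+\ep\PP,\label{eqh}\\
\pa_4\tr h=-\Th\big(|h_{AB}|^2+2|\Phi_4|^2+2|F_{4B}|^2\big),\label{Ray}\\
\pa_\a G_{\b\ga\de}-\pa_\b G_{\a\ga\de}=\ep^{-1}R_{\a\b\de\ga}+\ep\,G*G\qquad\text{if }\a=4\text{ or }\ga=3,\label{eqG}\\
\pa_3\varpi=\tfrac12s\Om^2h_{33},\qquad\pa_4{p_A}^B=-sh_{AC}{P_C}^B,\qquad\pa_4b^B=\ep(G_{43A}-sh_{3A}){P_A}^B.\label{eqframe}
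\end{gather}
Moreover, $G_{43A}=-sh_{3A}$ on $H_{u_\infty}$.
\end{lem}
\begin{proof}
As $E_4\Th=0$, the Riccati equation of the geodesic field $E_4$ is
\begin{equation}\label{Riccati}
\nabla_4h_{\a\b}=-\Th h_{\a C}h_{C\b}-W_{\a4\b4}-\Th^{-1}\big(g_{\a\b}L_{44}-g_{\a4}L_{4\b}-g_{4\b}L_{\a4}\big).
\end{equation}
With \eqref{L4}, it gives \eqref{eqh}, and its trace is \eqref{Ray}. Equation \eqref{eqG} is the formula for the curvature of $\nabla=\pa+\ep G$. Here the torsion of $\pa$ is linear in $\ep G$. The curvature of $\pa$ is pulled back from $\Sp$ and acts only on the $E_A$, so it vanishes for the stated indices.

For the remaining identities we compute commutators both in coordinates and with $\nabla$. The projections of $[E_4,E_A]$ and $[E_4,E_3]$ to $\Sp$ give the equations for $p$ and $b$. The products of $[E_3,E_4]$ and $[E_A,E_4]$ with $E_3$ give $2E_3\log\Om^2=\Th h_{33}$ and $2E_A\log\Om^2=\ep(G_{43A}+sh_{3A})$.
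\end{proof}

\subsection{Maxwell equations and wave equation}
\begin{lem}
We have
\begin{gather}
\pa_4\phi=\Phi_4,\qquad\pa_4A_\b=F_{4\b}+\ep\,G*A,\label{eqA}\\
\nabla^\a F_{\a\b}=\ef\,\Im(\bar\phi\Phi_\b),\qquad\nabla_{[\ga}F_{\a\b]}=0,\label{eqF}\\
D^\a\Phi_\a=\frac\ep2(\tr h)\phi,\qquad D_\a\Phi_\b-D_\b\Phi_\a=i\ef F_{\a\b}\phi.\label{eqPhi}
\end{gather}
Up to terms $\ep\PP$, each of $\nabla^\a Y_{\ga\a}$, $\nabla_\b Y_{\ga\a}-\nabla_\a Y_{\ga\b}$, $\nabla^\a Z_{\ga\a\b}$ and $\nabla_{[\de}Z_{|\ga|\a\b]}$ is an affine function of $(Y,Z)$, with coefficients polynomial in $\ef,\phi,A,\Phi,F$ and their conjugates.
\end{lem}
\begin{proof}
Equations \eqref{eqA} follow from $A_4=0$. The Maxwell equations are conformally invariant, and $\Im(\bar\psi D\psi)=\Th^2\Im(\bar\phi\Phi)$. This gives \eqref{eqF}. As $d\Th$ is null, the wave equation becomes
\[
D^\a\Phi_\a=-\Th^{-1}(\Box_g\Th)\phi=(\tr L-\tr\LL)\phi,
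\]
which gives \eqref{eqPhi}.

Now commute with $D_\ga$, using $R=\ep\PP$ and $\nabla\LL=\ep^2\PP$. We get
\begin{align*}
D^\a D_\ga\Phi_\a&=(\nabla_\ga\tr L)\phi+\ef F*\Phi+\ep\PP,\\
D_\b D_\ga\Phi_\a-D_\a D_\ga\Phi_\b&=i\ef Z_{\ga\b\a}\phi+\ef F*\Phi+\ep\PP.
\end{align*}
Since $\nabla^\a L_{\ga\a}=\nabla_\ga\tr L$, subtracting $D^\a(L_{\ga\a}\phi)$ cancels the derivative of $\tr L$. This is the reason for the definition of $Y$. The contribution of $L\phi$ to the curl is $\ep\PP$, by \eqref{Bianchi}. Replacing $D$ by $\nabla$ adds terms $\ef A*Y$. Finally, commuting \eqref{eqF} gives $\nabla^\a Z_{\ga\a\b}=\ef\,\Im(\ov{\Phi_\ga}\Phi_\b+\bar\phi Y_{\ga\b})+R*F$ and $\nabla_{[\de}Z_{|\ga|\a\b]}=R*F$.
\end{proof}

\subsection{The reduced system}
For a $1$--form $\xi$, put $j=\pa^\a\xi_\a$ and $k_{\a\b}=\pa_\a\xi_\b-\pa_\b\xi_\a$. Then
\begin{equation}\label{pair1}
\begin{aligned}
\pa_3\xi_4-\pa_A\xi_A&=-j+\tfrac12k_{34},\qquad&\pa_4\xi_A-\pa_A\xi_4&=k_{4A},\\
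\pa_3\xi_A-\pa_A\xi_3&=k_{3A},&\pa_4\xi_3-\pa_A\xi_A&=-j-\tfrac12k_{34}.
\end{aligned}
\end{equation}
For a $2$--form $\xi$, put $j_\b=\pa^\a\xi_{\a\b}$, and let $k_{\a\b\ga}$ be the cyclic sum of $\pa_\a\xi_{\b\ga}$. With $\in_{AB}$ the area form of $\Sp$,
\begin{equation}\label{pair2}
\begin{gathered}
\pa_3\xi_{4B}+\pa_B(\tfrac12\xi_{34})-{\in_{AB}}\pa_A\xi_{12}=-j_B+\tfrac12k_{34B},\\
\pa_4(\tfrac12\xi_{34})+\pa_A\xi_{4A}=-j_4,\qquad\pa_4\xi_{12}-{\in_{AB}}\pa_A\xi_{4B}=k_{412},\\
\pa_3(\tfrac12\xi_{34})-\pa_A\xi_{3A}=j_3,\qquad\pa_3\xi_{12}-{\in_{AB}}\pa_A\xi_{3B}=k_{312},\\
\pa_4\xi_{3B}-\pa_B(\tfrac12\xi_{34})-{\in_{AB}}\pa_A\xi_{12}=-j_B-\tfrac12k_{34B}.
\end{gathered}
\end{equation}
We call the quantities differentiated here by $\pa_3$ the \emph{plus components} of $\xi$, and those differentiated by $\pa_4$ its \emph{minus components}. Some components are of both kinds. In \eqref{pair1} and in \eqref{pair2}, the coefficient matrix of $\pa_A$ in the $\pa_4$--equations is the transpose of that in the $\pa_3$--equations.

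We apply these identities to $\Phi$ and $F$, to $Y_{\ga\,\cdot}$ and $Z_{\ga\,\cdot\,\cdot}$ for all $\ga$, and to $W_{\cdot\,\cdot\,\ga\de}$ for all $\ga,\de$. Define $U=(U_+,U_-)$ by
\begin{align*}
U_+&:=\big(\varpi,\ G_{\a3B},\ \text{plus components of }\Phi,F,Y,Z,W\big),\\
U_-&:=\big(p,\ b,\ h,\ G_{\a BC},\ \phi,\ A,\ \text{minus components of }\Phi,F,Y,Z,W\big).
\end{align*}
By \eqref{gauge}, $U$ determines all components of $G$, and \eqref{eqG} gives transport equations for $\pa_3G_{\a3B}$ and $\pa_4G_{\a BC}$. By \eqref{Riem} and \eqref{L}, $\ep^{-1}R$ is linear in $(W,h)$ up to $\ep\PP$. Replacing $\nabla$ by $\pa$ in the field equations also costs $\ep\PP$. We have proved the following.

\begin{prop}\label{propsystem}
Every smooth solution in the above gauge satisfies
\begin{equation}\label{system}
\pa_3U_++C^A\pa_AU_-=\FF_++\ep\PP,\qquad\pa_4U_-+(C^A)^\top\pa_AU_+=\FF_-+\ep\PP.
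\end{equation}
Here $C$ is a fixed parallel tensor on $\Sp$. The $\FF_\pm$ are polynomials in $(s,\ef,U)$ which are affine in $U$ once $(\phi,A,\Phi,F)$ is fixed. On $\Hb_0$ we have $h_{AB}=\ep\de_{AB}$, and all other components of $U$ vanish.
\end{prop}
The last assertion is read off from the formula $g=-4\,ds\,dv+a(1+sv/a)^2g_{\Sp}$, valid for $v\leq0$.

\section{Main theorem}\label{secmain}
We fix $\ef,M,T$. Except in Section \ref{seclimit}, constants in $\les$ and $O(\cdot)$ depend only on these three numbers unless stated otherwise. Note that $V_T=[s_0,T]\times[0,1]\times\Sp$, with $0<s_0\leq1$.

\subsection{Fundamental norms}
On a rectangle $[s_0,s_*]\times[0,v_*]\subset[s_0,T]\times[0,1]$, and with $H^N=H^N(\Sp)$, we define
\begin{gather*}
\OO_N:=\sup_{s,v}\|U\|_{H^{N-1}},\qquad\II_N:=\sup_v\|U_+(s_0,v)\|_{H^N},\\
\RR_N^2:=\sup_s\int_0^{v_*}\|U_+\|_{H^N}^2dv+\sup_v\int_{s_0}^{s_*}\|U_-\|_{H^N}^2ds.
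\end{gather*}
The distance to the solution of \eqref{limit} is measured by
\[
\mathcal X:=\sup\big(|(\Phi_4,F_{4B})-w|+|\tfrac12F_{34}-\ef q|\big).
\]

\subsection{Statement of the main theorem}
\begin{thm}\label{thmmain}
Under the assumptions of Theorem \ref{thmA}, there is a unique smooth solution in $V_T$, and it satisfies $\OO_4+\RR_4\les1$ and $\mathcal X\les\ep$.
\end{thm}

\subsection{Main intermediate results}
The following results concern a smooth solution on a rectangle. They are proved in Section \ref{secest}.
\begin{thm}\label{M1}
For small $\ep$, the data \eqref{data} determine a smooth solution of the constraints on $H_{u_\infty}\cap\{0\leq v\leq1\}$, and $\II_4\les1$.
\end{thm}
\begin{thm}\label{M2}
Assume $\OO_4\leq\BB$. If $\ep$ is small in terms of $\BB,\ef,M,T$, then $\mathcal X\leq C_\BB\,\ep$ and $\sup|U|\leq C_1$, where $C_1$ does not depend on $\BB$.
\end{thm}
\begin{thm}\label{M3}
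Assume $\sup|U|\leq C_1$ and $\ep\sup\|U\|_{C^1(\Sp)}\leq\frac12$. Then, for all $N\geq4$,
\[
\OO_N+\RR_N\leq C(N,C_1,\ef,T)(1+\II_N).
\]
\end{thm}

\subsection{Proof of the main theorem}
We use the standard local theory in the following form. \emph{Let smooth characteristic data for \eqref{EMCSF}, satisfying the constraints, be given on two null hypersurfaces meeting transversally in a compact spacelike surface. Then a smooth solution exists in a future neighborhood of their union. Up to diffeomorphisms and gauge transformations, the data determine the solution in the domain of dependence, and they determine its Taylor expansion along the two hypersurfaces through transport equations.} See Rendall \cite{Ren} near the intersection, and Luk \cite{Luk} for the full neighborhood in vacuum. The Einstein--Yang--Mills--Higgs system, of which \eqref{EMCSF} is the abelian case, is covered by \cite{DT} and \cite[Section 5.2]{CCW}.

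We apply this with a Minkowskian cone in $\{v<0\}$ as the incoming hypersurface, after extending the outgoing data slightly beyond $v=1$. By uniqueness, the solution is Minkowskian for $v\leq0$. By Theorem \ref{M1}, we obtain a solution in our gauge on $[s_0,s_*]\times[0,1]$ for some $s_*>s_0$.

Consider any such solution with $s_*\leq T$. If $\OO_4\leq\BB$ on $[s_0,s_*]\times[0,v_*]$ and $\ep$ is small, Theorems \ref{M1}--\ref{M3} give $\OO_4+\RR_4\leq C_*$, with $C_*\geq1$ independent of $\BB$. We fix $\BB=2C_*$, and then $a_0$. The bound $\OO_4\leq C_*$ holds for $v_*=0$. By continuity in $v_*$, it holds for $v_*=1$.

Now let $[s_0,s_*)$, with $s_*\leq T$, be an interval of existence. By the preceding bound and Theorem \ref{M3}, $U$ is bounded there in every $H^N$. Suppose that its $(s,v)$--derivatives of order at most $k$ are bounded in every $H^N$. Then \eqref{system} bounds those of order $k+1$, except for $\pa_v^{k+1}U_+$ and $\pa_s^{k+1}U_-$. Differentiating \eqref{system} gives linear transport equations for these two, along $E_3$ and $E_4$ respectively. Their coefficients and sources are already bounded, and their data are smooth. By induction, $U$ extends smoothly to $s=s_*$. The metric stays nondegenerate, since $P-I$ and $\Om^2-1$ are $O(\ep)$.

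If $s_*<T$, we apply the local theory to the data induced on $\{s=s_*\}$. The new solution has the same Taylor expansion there as the old one, so it extends it smoothly. Hence the solution exists in $V_T$. This proves Theorem \ref{thmmain}.\qed

\section{Estimates for the limit system}\label{seclimit}
In this section $\theta$ is fixed, so that $B$ takes values in $\mathbb R^2$. We put
\[
\EE(\tau,v):=\int_0^v|w|^2dv',\qquad\EE(\tau):=\EE(\tau,1),\qquad\VV:=q^2+|\vp|^2|B|^2.
\]

\subsection{Energy identity}
\begin{lem}\label{lemglobal}
For every $w_0\in C[0,1]$, the system \eqref{limit} has a unique solution for all $\tau\geq0$. The map $w_0\mapsto w(\tau)$ is smooth on $C[0,1]$, and it and each of its derivatives are bounded when $\tau$ and $\|w_0\|_{L^\infty}$ are bounded. Moreover,
\begin{equation}\label{energy}
\pa_\tau\EE(\tau,v)=-\VV(\tau,v),\qquad\VV(\tau,v)\leq\frac13\Big(\int_0^v|w|\,dv'\Big)^4,\qquad\EE(\tau)\geq\frac{\EE(0)}{1+\tau\EE(0)/3}.
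\end{equation}
\end{lem}
\begin{proof}
Express $\vp,B,q,\cA$ as integrals in terms of $w$. Then \eqref{limit} is an ordinary differential equation $\pa_\tau w=\NN(w)$ in $C[0,1]$, where $\NN$ is a bounded cubic map with $\|\NN(w)\|_{L^\infty}\leq C\|w\|_{L^2}^2\|w\|_{L^\infty}$. We compute
\[
\pa_\tau|w|^2=-2q\,\pa_vq-|B|^2\pa_v|\vp|^2-|\vp|^2\pa_v|B|^2=-\pa_v\VV.
\]
This is the first identity. So $\|w\|_{L^2}$ does not increase, and $\|w\|_{L^\infty}$ grows at most exponentially. Global existence follows. The bounds on derivatives follow from the linear variational equations.

Let $x=\int_0^v|\pa_v\vp|$ and $y=\int_0^v|\pa_vB|$. Then $|\vp|\leq x$, $|B|\leq y$, $|q|\leq x^2/2$ and $x^2+y^2\leq(\int_0^v|w|)^2$. The bound on $\VV$ follows from $\frac14x^4+x^2y^2\leq\frac13(x^2+y^2)^2$. It implies $\EE'\geq-\EE^2/3$, and hence the last inequality.
\end{proof}

\subsection{The front of the pulse}
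\begin{prop}\label{propfront}
Suppose that $\EE(0)\geq\kappa>0$. For every $\la>0$, the set $J=\{\tau\geq\la^2/\kappa:\tau\EE(\tau)<\la^2\}$ satisfies
\[
\int_J\frac{d\tau}\tau\leq7\la.
\]
\end{prop}
\begin{proof}
For $\tau>0$ consider the positive, locally Lipschitz function
\[
\mu(\tau):=\max_{0\leq v\leq1}e^{-4\la v}\min\{\tau\EE(\tau,v),\la^2\}.
\]
Fix $\tau$, let $v_*>0$ be a maximum point, and put $\EE_*=\EE(\tau,v_*)$. We have $\tau\EE_*\leq\la^2$, since otherwise decreasing $v_*$ would increase the expression. As $\EE$ is nondecreasing in $v$, maximality gives
\[
\EE(\tau,v)\leq e^{-4\la(v_*-v)}\EE_*\qquad\text{for }v\leq v_*.
\]
Integrating by parts, we obtain
\[
\int_0^{v_*}e^{2\la(v_*-v)}|w|^2dv=\EE_*+2\la\int_0^{v_*}e^{2\la(v_*-v)}\EE(\tau,v)\,dv\leq2\EE_*.
\]
By the Cauchy--Schwarz inequality, $(\int_0^{v_*}|w|)^2\leq\EE_*/\la$. Then \eqref{energy} gives
\[
\VV(\tau,v_*)\leq\frac{\EE_*^2}{3\la^2}\leq\frac{\EE_*}{3\tau},\qquad\text{and so}\qquad\pa_\tau(\tau\EE)(\tau,v_*)\geq\frac23\EE_*.
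\]
Use the same $v_*$ as a competitor at slightly later times. We find that $\mu'\geq0$ almost everywhere. On $J$ we have $\tau\EE_*<\la^2$, and so $\tau\mu'\geq\frac23\mu$ almost everywhere on $J$.

We always have $\mu\leq\la^2$. Taking $v=1$ and using \eqref{energy}, we also have $\mu(\la^2/\kappa)\geq e^{-4\la}\la^2/(1+\la^2/3)$. Therefore
\[
\frac23\int_J\frac{d\tau}\tau\leq4\la+\log\Big(1+\frac{\la^2}3\Big)\leq\Big(4+\frac1{\sqrt3}\Big)\la\leq\frac{14}3\la.\qedhere
\]
\end{proof}

\subsection{Real profiles}
\begin{prop}\label{propreal}
Suppose that $\vp_0$ is real, $|w_0|\leq M$ and $\EE(0)\geq\kappa>0$. For every $\de>0$ there is $c=c(M,\kappa,\de)>0$ such that
\[
\EE(\tau)\geq c(1+\tau)^{-\frac{1+\de}{3+\de}}\qquad\text{for all }\tau\geq0.
\]
\end{prop}
\begin{proof}
By uniqueness, $\vp$ remains real and $q=\cA=0$. The function $f=(\vp,B)$, with values in $\mathbb R^3$, vanishes at $v=0$ and satisfies
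\[
\pa_\tau|f_v|^2=-\pa_v\VV,\qquad\pa_\tau\VV=-\pa_v|f_\tau|^2,\qquad f\cdot f_{v\tau}=-2\VV.
\]
Put $y=1-v$, $K=1+2/\de$ and $\Pi(\tau)=\int y^{K+1}|f_v|^2$, all integrals being over $0\leq v\leq1$. The following integrations by parts have no boundary terms:
\[
\Pi'=-(K+1)\int y^K\VV,\qquad\Pi''=K(K+1)\int y^{K-1}|f_\tau|^2,
\]
\[
2\int y^K\VV=\int y^{K-1}(yf_v-Kf)\cdot f_\tau.
\]
Also $2\int y^Kf\cdot f_v=K\int y^{K-1}|f|^2$, so that $\int y^{K-1}|yf_v-Kf|^2=\Pi$. The Cauchy--Schwarz inequality now gives
\[
\Pi\,\Pi''\geq\frac{4K}{K+1}(\Pi')^2.
\]
Thus $\Pi^{-\ga}$ is concave as long as $\Pi>0$, where $\ga=\frac{3K-1}{K+1}=\frac{3+\de}{1+\de}$. It lies below its tangent at $\tau=0$. Hence $\Pi$ stays positive and
\[
\EE(\tau)\geq\Pi(\tau)\geq\Pi(0)\Big(1+\frac{\ga|\Pi'(0)|}{\Pi(0)}\tau\Big)^{-1/\ga}.
\]
Finally, $|\Pi'(0)|\leq M^4$. At least $\kappa/2$ of the initial energy lies in $\{y\geq\kappa/(2M^2)\}$, so $\Pi(0)\geq\frac\kappa2\big(\frac\kappa{2M^2}\big)^{K+1}$.
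\end{proof}

\begin{prop}\label{propself}
Let $N\geq5$ be an integer and $\omega\in\mathbb R^2$ a unit vector. The solution with $\vp_0=v^N$ and $B_0=v^N\omega$ satisfies
\[
\EE(\tau)\leq C_N(1+\tau)^{-\a_N},\qquad\a_N:=\frac{2N-1}{3(2N+1)}.
\]
\end{prop}
\begin{proof}
The ansatz $\vp=f$, $B=f\omega$ reduces \eqref{limit} to $f_{v\tau}=-f^3$. Put $k=2N+1$ and $j=(2-1/k)/3$, so that $\frac12<j<\frac23$ and $\a_N=2j-1$. By substitution, the solution is
\[
f=v^N\Upsilon(\rho),\qquad\rho^2=\frac{4\tau v^k}k,\qquad\text{where}\quad\Upsilon''+\frac{3j}\rho\Upsilon'+\Upsilon^3=0,\quad\Upsilon(0)=1.
\]
Here $\Upsilon$ is the smooth even solution of this Lane--Emden equation. It is global because $\frac12\Upsilon'^2+\frac14\Upsilon^4$ does not increase. The function $z=\rho^j\Upsilon$ satisfies
\[
\rho^j(\rho^jz')'+z^3=j(2j-1)\rho^{2j-2}z.
\]
Hence $\mathcal H=\frac12(\rho^jz')^2+\frac14z^4$ obeys $|\mathcal H'|\leq C\rho^{j-2}(1+\mathcal H)$, and it is bounded for $\rho\geq1$. It follows that $|\Upsilon|+\rho|\Upsilon'|\leq C(1+\rho)^{1-2j}$. Since $f_v=v^{N-1}(N\Upsilon+\frac k2\rho\Upsilon')$, we obtain
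\[
|f_v|^2\leq Cv^{2N-2}(1+\tau v^k)^{-\a_N}\leq Cv^{2N-2-k\a_N}(1+\tau)^{-\a_N}.
\]
The exponent of $v$ is $(4N-5)/3>0$, and we integrate in $v$.
\end{proof}

\section{Estimates for the reduced system}\label{secest}
\subsection{Estimates on the initial cone}
\begin{proof}[Proof of Theorem \ref{M1}]
We solve the constraints in order of increasing signature, as in \cite[Chapter 2]{Chr} and \cite{An}. Assign to each tensor a dimension:
\[
\begin{array}{c|c|c|c|c}
\text{tensor}&n&g,\ h,\ \phi,\ A&G,\ \Phi,\ F&W,\ Y,\ Z\\\hline
\text{dimension}&-1&0&1&2
\end{array}
\]
A derivative has dimension $1$, and $\ep,s,\ef$ have dimension $0$. The \emph{signature} of a component is its dimension, plus the number of its indices equal to $3$, minus the number equal to $4$. By \eqref{gauge} and the symmetries, all nonzero components have nonnegative signature. The components of $U_+$ other than $\varpi$ have signature at most $3$, and $\varpi=0$ on $H_{u_\infty}$.

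The difference between the numbers of indices $3$ and $4$ is additive under products and preserved by contractions. By \eqref{S} and \eqref{Riem}, all terms in $L$ and $R$ have dimension at most $2$. By the proof of Lemma \ref{lemBianchi}, all terms on the right of \eqref{Bianchi} have dimension at most $3$. In \eqref{eqG} and \eqref{eqA}--\eqref{eqPhi}, no term has larger dimension than the differentiated one. So in each of these equations, every monomial has total signature at most that of the differentiated term. The same is seen directly in \eqref{Riccati}.

We claim that on $H_{u_\infty}$ all components of signature $\ell\leq3$ are $O(1)$ in $C^{7-\ell}(\Sp)$.

\emph{Signature $0$.} We have $\phi=\vp_0$, $(\Phi_4,F_{4B})=w_0$ and $h_{AB}=(X_0)_{AB}+\frac12(\tr h)\de_{AB}$. Since $\Th\leq\ep$, equation \eqref{Ray} with $\tr h|_{v=0}=2\ep$ has a solution on $[0,1]$, and it is $O(\ep)$ in $C^7(\Sp)$. The linear equations \eqref{eqframe} and \eqref{eqA} then determine $p$ and $A_B$ and bound them in $C^7$. This constructs the metric and the potential on the cone. The remaining components are
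\[
W_{A4B4}=-\pa_vh_{AB}-\Th h_{AC}h_{CB}-\Th|w_0|^2\de_{AB},\qquad(Y_{44},Z_{44B})=\pa_vw_0-(\Th^2|w_0|^2\vp_0,0).
\]
They are bounded in $C^7$ by \eqref{size}.

\emph{Signature $\ell\in\{1,2,3\}$.} We first eliminate $Y$ and $Z$. Up to undifferentiated terms, a component of $Y$ or $Z$ of signature $\ell$ is one of the following derivatives of a component of $\Phi$ or $F$:
\begin{itemize}
\item $\pa_A$ of a component of signature $\ell-1$;
\item $\pa_4$ of a component of signature $\ell\geq1$, which is a minus component;
\item $\pa_3$ of a component of signature $\ell-2\leq1$, which is a plus component.
\end{itemize}
By \eqref{pair1} and \eqref{pair2}, the last two cases reduce to the first. The undifferentiated terms have signature at most $\ell$ and do not contain $Y$ or $Z$.

Every component of $h,G,A,\Phi,F,W$ of signature $\ell$ satisfies a $\pa_4$--equation, or is a multiple of a component of $h$. For $W$ this holds because, by pair symmetry, all components except $W_{A4B4}$ are multiples of minus components. For $G$, we have $G_{\a4\b}=sh_{\a\b}$ and $G_{43B}=-sh_{3B}$, and we apply \eqref{eqG} with $\a=4$ to $G_{A3B}$ and $G_{\b BC}$. Angular derivatives in these equations fall only on components of signature at most $\ell-1$. A monomial containing a factor of signature $\ell$ has all its other factors of signature $0$.

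We thus have a linear system of ordinary differential equations in $v$, with zero data at $v=0$. By induction, its coefficients and sources are $O(1)$ in $C^{7-\ell}(\Sp)$. Gr\"onwall's inequality proves the claim, and hence $\II_4\les1$.
\end{proof}

\begin{rk}\label{rknorms}
In \cite{SW} the data are measured with $|u_\infty|\nabs$ and $\nabs_4$, up to orders $10$ and $4$. Such a bound implies \eqref{size} for large $a$. Indeed, on $H_{u_\infty}$ we have $\nabs_4=\pa_v$, and $|u_\infty|\nabs_A$ differs from ${P_A}^B\nabo_B$ by multiplication with $G_{A12}$. By the variation formula for the induced connection, $\pa_vG_{A12}$ is linear in $\Th h_{AB}G_{B12}$ and $\Th|u_\infty|\nabs h_{BC}$. Suppose that $j$ round derivatives of $X_0,w_0,\tr h,p$ and $j-1$ of $G_{A12}$ are bounded; this holds for $j=0$. The covariant bound then gives $|\nabo^{j+1}\pa_v^k(X_0,w_0)|\les1+|\nabo^jG_{A12}|$ for $k\leq1$. So $\nabo^jG_{A12}$ and $\nabo^{j+1}(\tr h,p)$ satisfy a closed system of linear differential inequalities in $v$, and the induction continues.
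\end{rk}

\subsection{Comparison with the limit system}
\begin{proof}[Proof of Theorem \ref{M2}]
By the Sobolev inequality, $\|U\|_{C^1(\Sp)}\les\BB$. Write $\approx$ for equality up to an error bounded pointwise by $C_\BB\ep$. All angular derivatives in \eqref{system} carry a factor $\ep$, so
\begin{equation}\label{frozen}
\pa_sU_+\approx\FF_+,\qquad\pa_vU_-\approx\FF_-.
\end{equation}
Also $\Phi_B=\pa_B\phi+i\ef A_B\phi\approx i\ef A_B\phi$. Put $\rho=\frac12F_{34}$. Inserting \eqref{eqF} and \eqref{eqPhi} in \eqref{pair1} and \eqref{pair2}, and using \eqref{eqA}, we obtain
\begin{gather*}
\pa_v\phi\approx\Phi_4,\qquad\pa_vA_B\approx F_{4B},\qquad\pa_v\rho\approx\ef\,\Im(\phi\ov{\Phi_4}),\qquad\pa_vA_3\approx-2\rho,\\
\pa_s\Phi_4\approx-i\ef A_3\Phi_4+i\ef\rho\phi-\ef^2|A_B|^2\phi,\qquad\pa_sF_{4B}\approx-\ef^2|\phi|^2A_B.
\end{gather*}
Integrate the first line from $v=0$ and substitute in the second. For $\widetilde w=(\Phi_4,F_{4B})$ and each $\theta$, this gives
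\[
\pa_s\widetilde w\approx\ef^2\NN(\widetilde w),\qquad\widetilde w|_{s=s_0}=w_0.
\]
The map $\NN$ involves only integrals from $v=0$, so it acts on $C[0,v_*]$, and it is Lipschitz on bounded sets. By Gr\"onwall's inequality, $\widetilde w\approx w$. Hence
\[
(\phi,A_B,\rho,A_3)\approx(\vp,B,\ef q,-\ef\cA),
\]
and $\mathcal X\leq C_\BB\ep$. The remaining components of $\Phi$ and $F$ satisfy
\[
\pa_vF_{12}\approx0,\qquad\pa_vF_{3B}\approx-\ef^2|\phi|^2A_B,\qquad\pa_v\Phi_3\approx-i\ef\rho\phi-\ef^2|A_B|^2\phi.
\]
By Lemma \ref{lemglobal}, we conclude that $|(\phi,A,\Phi,F)|\les1$ for small $\ep$, with a constant independent of $\BB$.

Proposition \ref{propsystem} and \eqref{frozen} now give $|\pa_sU_+|+|\pa_vU_-|\leq C(1+|U|)$, with $C$ independent of $\BB$. Integrate from the two initial cones and use Theorem \ref{M1}. The quantity $\mathcal S=\sup e^{-\la(s+v)}|U|$ then satisfies $\mathcal S\leq C'+2C\mathcal S/\la$. Choosing $\la=4C$ completes the proof.
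\end{proof}

\subsection{Energy estimates}
\begin{proof}[Proof of Theorem \ref{M3}]
Here constants depend on $N,C_1,\ef,T$. We have $\frac12\leq\Om^2\leq\frac32$. Multiply the second equation of \eqref{system} by $\Om^2$, and apply $\nabo^k$, $k\leq N$, to both equations. The tensors $U_\pm^{(k)}=\nabo^kU_\pm$ satisfy
\begin{equation}\label{commuted}
\pa_3U_+^{(k)}+C^A\pa_AU_-^{(k)}=f_+^{(k)},\qquad\pa_vU_-^{(k)}+\Om^2(C^A)^\top\pa_AU_+^{(k)}=f_-^{(k)}.
\end{equation}
By Moser's product estimate, every polynomial in $U$ has $H^k$ norm $\les1+\|U\|_{H^k}$. The coefficients of the angular derivatives are $\ep$ times such polynomials. By Moser's commutator estimate, the commutators are bounded in $L^2$ by $C\ep(1+\|U\|_{C^1})(1+\|U\|_{H^k})$. Thus
\[
\|f_\pm^{(k)}\|_{L^2}\les1+\|U\|_{H^k}.
\]
Multiply the equations \eqref{commuted} by $2\Om^2U_+^{(k)}$ and $2U_-^{(k)}$ respectively, add them, and integrate over $\Sp$. The mixed terms combine into $2\ep\Om^2{P_A}^B\nabo_B(U_+^{(k)}\cdot C^AU_-^{(k)})$, which we integrate by parts. The quantities $\ep\nabo(\Om^2P)$ and $\ep\nabo b$ are bounded by assumption, and $\pa_3\Om^2$ is bounded by \eqref{eqframe}. We obtain
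\[
\pa_s\sum_{k\leq N}\int_{\Sp}\Om^2|U_+^{(k)}|^2+\pa_v\|U_-\|_{H^N}^2\les1+\|U\|_{H^N}^2.
\]
Multiply by $e^{-\la(s+v)}$ and integrate over a subrectangle with corner $(s_0,0)$. For large $\la$, the derivative of the weight absorbs the term $\|U\|_{H^N}^2$. This gives $\RR_N\les1+\II_N$.

For $k\leq N-1$, we instead treat the terms containing $C^A$ in \eqref{commuted} as sources. Then
\[
\pa_s\|U_+\|_{H^{N-1}}^2\les1+\|U_+\|_{H^{N-1}}^2+\|U_-\|_{H^N}^2,\qquad
\pa_v\|U_-\|_{H^{N-1}}^2\les1+\|U_-\|_{H^{N-1}}^2+\|U_+\|_{H^N}^2.
\]
Gr\"onwall's inequality gives $\OO_N\les1+\II_N+\RR_N$.
\end{proof}

\section{Conclusion}\label{secconclusion}
\subsection{Null expansions, mass and charge}
\begin{lem}\label{lemimproved}
In $V_T$ we have $|h_{AB}-(X_0)_{AB}|+|h_{3A}|+|G_{ABC}|\les\ep$.
\end{lem}
\begin{proof}
By \eqref{Bianchi}, \eqref{pair2} and Theorem \ref{thmmain}, we have $\pa_sW_{A4B4}=O(\ep)$. Likewise every other component of $W$ has $v$--derivative $O(\ep)$, and is therefore itself $O(\ep)$. Now \eqref{eqh} gives $h_{3A}=O(\ep)$ and
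\[
h_{AB}(s,v)=h_{AB}(s_0,v)+O(\ep)=(X_0)_{AB}+O(\ep).
\]
By \eqref{Riem} and \eqref{L4}, $R_{4ABC}=O(\ep^2)$. So \eqref{eqG} gives $G_{ABC}=O(\ep)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Existence and uniqueness are contained in Theorem \ref{thmmain}. By \eqref{Ray}, Lemma \ref{lemimproved} and $\mathcal X\les\ep$,
\begin{equation}\label{trh}
\Th\tr h=2\ep\Th-\Th^2\big(4\mf+O(\ep)\big)=2\ep^2s\big(1-2s\,\mf+O(\ep s)\big).
\end{equation}
The expansion of a surface along a null normal $E$ in the metric $\g$ equals its expansion in $g$ minus $2E(s)/s$. Hence
\[
\Om^{-1}\tr\chi=\Th\tr h,\qquad\Om\tr\chib=\Th^2\Big(\ep G_{A3A}-\frac2s\Big).
\]
Since $\ep^2s=|u|^{-1}$, this proves \eqref{expansions}. It also shows that the area element of $S_{u,v}$ is $|u|^2(1+O(\ep^2s))$ times the round one. Thus $2m/r=2s\langle\mf\rangle+O(\ep s)$. Finally, $\frac12F(e_3,e_4)=\frac12\Th^2F_{34}=a|u|^{-2}(\ef q+O(\ep))$. These two identities give \eqref{masscharge}.
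\end{proof}

\subsection{Formation of trapped surfaces}
The next lemma is the analogue of the criterion in \cite{KLR}. Here the mass aspect depends on the position of the surface.
\begin{lem}\label{lemgraph}
Let $\sigma:\Sp\to[1,T]$ be smooth, and suppose that
\begin{equation}\label{elliptic}
\Deo\log\sigma+1-2\sigma\,\mf(\sigma,1,\theta)\leq-1\qquad\text{on }\Sp.
\end{equation}
If $a$ is large in terms of $\ef,M,T$ and $\|\sigma\|_{C^3}$, then $\Hb_1\cap V_T$ contains a trapped sphere.
\end{lem}
\begin{proof}
Constants may here depend also on $\|\sigma\|_{C^3}$. Define $\widetilde\sigma$ on $\Hb_1$ by $E_3\widetilde\sigma=0$ and $\widetilde\sigma=\sigma$ at $s=s_0$. Since $\int\|\ep b\|_{C^2}ds\les\ep\RR_4\les\ep$, the flow of $\ep b$ is $O(\ep)$--close to the identity in $C^2$. Hence $\|\widetilde\sigma(s,\cdot)-\sigma\|_{C^2}\les\ep$.

Let $\Sigma=\Hb_1\cap\{s=\widetilde\sigma\}$, which meets each generator once. Put $f_A=E_A\widetilde\sigma=O(\ep)$. An orthonormal frame of $\Sigma$ is $E_A'=E_A+f_AE_3$. Its null normals are $E_3$ and $E_4'=E_4+2f_AE_A+|f|^2E_3$. The expansion along $E_3$ is that of $\Hb_1$, which is negative in $\g$ by \eqref{expansions}. The expansion along $E_4'$ in $g$ is
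\[
g(\nabla_{E_A'}E_4',E_A')=2\pa_Af_A+2f_A\pa_3f_A+\Th\tr h+2\Th f_Ah_{3A}+2\ep f_BG_{ABA}+O(\ep|f|^2).
\]
Commuting $E_3\widetilde\sigma=0$ with $E_A$ gives $\pa_3f_A=\ep(G_{3AB}-G_{A3B})f_B=O(\ep^2)$. With Lemma \ref{lemimproved}, this shows that all terms except the first and the third are $O(\ep^3)$. Moreover, $\pa_Af_A=\ep^2\Deo\sigma+O(\ep^3)$. To pass to $\g$ we subtract $2|f|^2/s=2\ep^2|\nabo\sigma|^2/\sigma+O(\ep^3)$. By \eqref{trh}, and since $\mf$ is Lipschitz in $s$, the result is
\[
2\ep^2\sigma\big(\Deo\log\sigma+1-2\sigma\,\mf(\sigma,1,\theta)\big)+O(\ep^3)<0.\qedhere
\]
\end{proof}

\begin{lem}\label{lemGreen}
Let $\nu\in(0,1]$, $\Lambda=64\nu^{-3}$ and $\Lambda\leq s_*\leq T$. Suppose that $s_*\mf(s_*,1,\cdot)\geq2\Lambda$ on a set of area at least $2\pi\nu$. Then \eqref{elliptic} has a smooth solution $\sigma:\Sp\to[1,T]$, with $\|\sigma\|_{C^3}$ bounded in terms of $\ef,M,T,\nu$.
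\end{lem}
\begin{proof}
Fix a smooth $\zeta:\mathbb R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\xi$ be the function $\zeta(s_*\mf(s_*,1,\cdot)/\Lambda)$ divided by its mean. Then $0\leq\xi\leq2/\nu$ and $\langle\xi\rangle=1$. By Lemma \ref{lemglobal} and \eqref{size}, $\xi$ is smooth and bounded in $C^3$. The function
\[
f(\theta)=\frac1{4\pi}\int_{\Sp}\log\Big(\sin^2\frac{\operatorname{dist}(\theta,\theta')}2\Big)\xi(\theta')\,d\theta'
\]
solves $\Deo f=\xi-1$, and is also bounded in $C^3$. For the normalized area measure, $\sin^2(\operatorname{dist}(\theta,\cdot)/2)$ is uniformly distributed on $[0,1]$. Hence
\[
0\geq f\geq\frac2\nu\int_0^{\nu/2}\log x\,dx=\log\frac\nu2-1.
\]
Put $\sigma=s_*e^{2f}$. Then $1\leq\nu^2s_*/32\leq\sigma\leq s_*$ and $\Deo\log\sigma+1=2\xi-1$. As $\mf$ is nonincreasing in $s$, at points where $\xi\neq0$ we have
\[
\sigma\,\mf(\sigma,1,\theta)\geq\frac{\nu^2}{32}s_*\mf(s_*,1,\theta)\geq\frac{\nu^2\Lambda}{32}=\frac2\nu\geq\xi.
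\]
At the other points $\sigma\mf\geq0=\xi$. This proves \eqref{elliptic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
Put $\Lambda=64\nu^{-3}$ and $t_1=4\Lambda/\kappa$. Call $t\geq t_1$ \emph{good} for $\theta$ if $t\,\mf(s_0+t,1,\theta)\geq2\Lambda$. By Lemmas \ref{lemgraph} and \ref{lemGreen}, in the first two cases it suffices to find $t\leq T-1$ which is good for half of $\mathcal D$ by area.

Let $\theta\in\mathcal D$. If $\frac14\int_0^1|X_0|^2dv\geq\kappa/2$, then every $t\geq t_1$ is good for $\theta$. Otherwise $\EE(0)\geq\kappa$ in this direction, and $t\geq t_1$ is good as soon as
\begin{equation}\label{good}
t\,\EE(\ef^2t)\geq4\Lambda.
\end{equation}

\emph{Case 1.} If $\ef=0$, take $t=t_1$. Otherwise apply Proposition \ref{propfront} with $\la=2|\ef|\Lambda^{1/2}$, noting that $\ef^2t_1=\la^2/\kappa$. For each $\theta\in\mathcal D$, at least half of the interval $[t_1,t_1e^{14\la}]$ is good, with respect to the measure $dt/t$. By Fubini's theorem, some $t$ in this interval is good for half of $\mathcal D$. It satisfies
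\[
t\leq256\,\kappa^{-1}\nu^{-3}\exp\big(224\,\nu^{-3/2}|\ef|\big)\leq T-1.
\]

\emph{Case 2.} For $t\geq1$, Proposition \ref{propreal} gives
\[
t\,\EE(\ef^2t)\geq c\big(t(1+|\ef|)^{-1-\de}\big)^{\frac2{3+\de}}.
\]
So \eqref{good} holds for $t=C(1+|\ef|)^{1+\de}$, with $C\geq t_1$ depending only on $M,\kappa,\nu,\de$. This $t$ is good for all of $\mathcal D$.

\emph{Case 3.} By \eqref{dfm} and \eqref{energy}, $\mf(T,1,\theta)\geq\mf_0/(1+\frac23\ef^2T\mf_0)$. Hence
\[
2T\,\mf(T,1,\theta)\geq\frac{2\kappa T}{1+\frac23\ef^2\kappa T}>1,
\]
and \eqref{expansions} shows that $S_{-a/T,1}$ is trapped for large $a$.
\end{proof}

\subsection{Absence of trapped surfaces}
\begin{proof}[Proof of Theorem \ref{thmC}]
Since $\a_N\to\frac13$, we can fix $N\geq5$ such that $\a=\a_N$ satisfies $(1-\de)(1-\a)<2\a$. Let $f_\eta(v)=\zeta(v/\eta)v^N$, with $0<\eta<\frac12$ and $\zeta$ as in the proof of Lemma \ref{lemGreen}. These functions vanish near $v=0$, are bounded in $C^5[0,1]$, and converge to $v^N$ in $C^1$ as $\eta\to0$. Let $\xi:\Sp\to[0,1]$ be smooth, equal to $1$ on the northern hemisphere and to $0$ near the south pole. Let $\omega$ be a smooth unit $1$--form defined away from the south pole. The first profile is
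\[
X_0=0,\qquad\vp_0=\xi f_\eta,\qquad B_0=\xi f_\eta\,\omega.
\]
Its size is bounded independently of $\eta$. On the northern hemisphere, $\mf_0=\int_0^1(f_\eta')^2dv\geq1$.

Given $\ef$, Proposition \ref{propself} and Lemma \ref{lemglobal} let us choose $\eta$ so small that, where $\xi=1$,
\begin{equation}\label{decay}
\EE(\tau)\leq2C_N(1+\tau)^{-\a}\qquad\text{for }0\leq\tau\leq\ef^2T.
\end{equation}
Since $\NN$ is cubic, the solution with data $\xi w_0$ is $\xi w(\xi^2\tau)$. As $\xi^2(1+\xi^2\tau)^{-\a}\leq(1+\tau)^{-\a}$, the bound \eqref{decay} holds in all directions. Writing $s=s_0+(s-s_0)$, we find in $V_T$
\[
2s\,\mf\leq2C_N\big(s_0+T^{1-\a}|\ef|^{-2\a}\big)\leq\frac12,
\]
provided that $M$ and $e_1$ are large. By \eqref{expansions}, $\tr\chi>0$ throughout $V_T$ for large $a$.

Let $\Sigma\subset V_T$ be a closed spacelike surface, and consider a minimum point of $u|_\Sigma$. There $\Sigma$ is tangent to $H_u$, so $E_4=-2\operatorname{grad}_{\g}u$ is one of its future null normals. The corresponding expansion of $\Sigma$ is $\Om^{-1}\tr\chi+2\Delta_\Sigma u>0$. Thus $\Sigma$ is not trapped.

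For the second profile, add $C'\widetilde\xi(\theta)\widetilde f(v)$ to $\vp_0$. Here $\widetilde\xi$ is smooth and real, equals $1$ on the southern hemisphere, and vanishes near the north pole. The function $\widetilde f$ is smooth, vanishes for $v\leq0$, and satisfies $\int_0^1\Im(\widetilde f\,\ov{\widetilde f'})\,dv>0$. On the northern hemisphere, $B_0$ alone ensures \eqref{SWlower}. If $C'$ is large, independently of $\eta$, then the terms quadratic in $C'$ ensure both \eqref{SWlower} on the southern hemisphere and the lower bound for the charge. We enlarge $M$ accordingly. The solution of \eqref{limit} at the north pole is unchanged. Hence $\tr\chi>0$ at the north pole of every $S_{u,v}\subset V_T$.
\end{proof}

\section{Scaling argument}\label{secscaling}
Let $\la>0$. If $(\g,A,\psi)$ solves \eqref{EMCSF} with coupling constant $\la\ef$, then $(\la^2\g,\la A,\psi)$ solves it with coupling constant $\ef$. As in \cite{SW}, we also multiply $u$ and $v$ by $\la$. The data become a pulse of width $\la$:
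\[
\hch=\frac{a^{1/2}}{|u_\infty|}X_0\Big(\frac v\la\Big),\qquad\psi=\frac{\la a^{1/2}}{|u_\infty|}\vp_0\Big(\frac v\la\Big),\qquad F(e_4,e_A)=\frac{a^{1/2}}{|u_\infty|}(\pa_vB_0)_A\Big(\frac v\la\Big).
\]
Theorems \ref{thmA} and \ref{thmB} therefore hold for these data when $u_\infty\leq-\la a$, with $\ef$ replaced by $\la\ef$ and $s=\la a/|u|$. The region of existence is $\{u_\infty\leq u\leq-\la a/T,\ 0\leq v\leq\la\}$. The mass and charge are $\la a\langle\mf\rangle$ and $\la^2\ef a\langle q\rangle$, up to errors $O(\la a^{1/2})$. This removes the condition $\la\ef<e_0$ from the rescaled theorem of \cite{SW} as well.

\end{document}
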